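# Nonergodicity parameters for a molecular liquid without angular cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonergodicity parameters of molecular mode coupling theory (MCT) for linear molecules, with no diagonalization approximation and no cutoff $l_{co}$ on the angular index. We prove that the infinite system has a maximal solution and that it leaves the liquid state discontinuously. A slightly regularized truncation converges to this solution, together with its critical temperature. For heteronuclear diatomic molecules with a generic site–site direct correlation function, the glass transition occurs at finite coupling also for $l_{co}=\infty$. Finally, the limit of spherical molecules is singular. An arbitrarily weak generic anisotropy shifts the transition by a finite amount in favor of the liquid, uniformly in $l_{co}$. The diagonalization approximations miss this shift.

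## I. Introduction

Idealized MCT describes the glass transition as a bifurcation of the long time limit of the density correlator, the nonergodicity parameter (NEP) [1]. The NEP vanishes in the liquid and is determined in the glass by a fixed point equation whose only input is the equilibrium structure. For linear molecules the correlator becomes an infinite matrix in the indices $(l,m)$ of the spherical harmonics, and the density relaxes through a translational and a rotational current [2,3].

Theis and Schilling [4] solved these equations for a diatomic Lennard–Jones liquid with $l_{co}\le2$. They used a weak and a strong diagonalization approximation (WDA, SDA) and found transitions below the simulated value $T_c\cong0.475$. They expected the off-diagonal terms to raise $T_c$, and concluded that reliable NEP require removing both the diagonalization and the restriction on $l$.

Winkler, Latz, Schilling and Theis [5] removed the diagonalization numerically. They obtained $T_c=0.752$ for $l_{co}=2$ and $T_c\approx0.61$ for $l_{co}=4$, and pointed out that the trend with $l_{co}$ could not be predicted. Calculations for water [6] and hard ellipsoids [7] also use small cutoffs. The site representation of Chong and Götze [8] has finite matrices from the start, but rests on a different projection.

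The rigorous results known to us concern finite matrices [9,10]. For these, and for finitely many wave numbers, Lang, Schilling and Franosch [10] proved that the long time limit is the maximal solution of the fixed point equation and can be found by monotone iteration.

In the present paper we treat $l_{co}=\infty$. The equations contain the inverse of the memory matrix, which is then unbounded or does not exist. We will see that arbitrarily small matrix elements can change the solution by a finite amount. It is therefore not evident that truncations approximate anything, or that a glass survives when infinitely many relaxation channels are open.

Section II puts the equations in a variational form, and Section III specifies the static input. Section IV contains three theorems and their proofs. Section V summarizes them and lists what remains open.

## II. Molecular MCT

As in a numerical solution, we restrict wave vectors to a window
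$$W=\{q_0\le|\mathbf q|\le Q\},\qquad 0<2q_0<Q .$$
We write $\mathbf p=\mathbf q-\mathbf k$, and $\int d\mathbf k$ runs over $\mathbf k,\mathbf p\in W$. We abbreviate $L=l_{co}\le\infty$.

Matrices in $(l,m)$ are operators on $\mathcal H=L^2(S^2,d\Omega/4\pi)$. The projector on $l\le L$ is $\Pi_L$, and $\Pi_\perp=1-\Pi_0$. A polynomial is a finite sum of spherical harmonics. Inequalities between operators are meant as quadratic forms, for each $\mathbf q$.

Let $S(\mathbf q)$ be the static structure factor and $C=1-S^{-1}$ the direct correlation function, including its density factor. For finite $L$ the unnormalized NEP obey [2,5]
$$F=\Phi_S(N):=S-(S^{-1}+N)^{-1},\qquad 
(N^{-1})_{lm,l'm'}=\sum_{\alpha\alpha'}q_l^\alpha\,(\mathcal F^{-1})^{\alpha\alpha'}_{lm,l'm'}\,q_{l'}^{\alpha'} .\tag{1}$$
Here $q_l^T=q$, $q_l^R=\sqrt{l(l+1)}$, and $\mathcal F$ is the memory matrix. We extend $C$, $N$ and $F$ by zero to $l>L$.

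We represent a current $(j^T_{lm},j^R_{lm})$ by two polynomials $j=(\sigma,\chi)$, with $\sigma_{lm}=qj^T_{lm}$ and $\chi_{lm}=j^R_{lm}/\sqrt{l(l+1)}$ for $l\ge1$. If $\nabla$ and $\Delta$ act on the sphere, then
$$\|j\|^2=\|\sigma\|^2/q^2+\|\nabla\chi\|^2,\qquad \operatorname{div}j:=\sum_\alpha q^\alpha j^\alpha=\sigma-\Delta\chi .$$
Put $x_k=\mathbf q\cdot\mathbf k/q^2$ and $x_p=1-x_k$. The vertex coupling $j$ to density modes $u$ at $\mathbf k$ and $h$ at $\mathbf p$ is
$$\Gamma_j(u,h)=\big\langle\sigma,\;x_k\,h\,C(\mathbf k)u+x_p\,u\,C(\mathbf p)h\big\rangle+\big\langle\nabla\chi,\;h\nabla C(\mathbf k)u+u\nabla C(\mathbf p)h\big\rangle ,\tag{2}$$
where products of functions are pointwise in $\Omega$. Its Clebsch–Gordan form, Eqs. (12) and (13) of Ref. [5], follows up to phase conventions from
$$\langle\nabla Y_{lm},Y_{l_2m_2}\nabla Y_{l_1m_1}\rangle=\tfrac12[l(l+1)+l_1(l_1+1)-l_2(l_2+1)]\,\langle Y_{lm},Y_{l_1m_1}Y_{l_2m_2}\rangle .$$

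Write $\Gamma_j(u,h)=\langle V_j,u\otimes h\rangle$ with $V_j\in\mathcal H\otimes\mathcal H$. The memory matrix is the Hermitian form
$$M(j,j')=\frac v2\int d\mathbf k\,\langle V_j,\,F(\mathbf k)\otimes F(\mathbf p)\,V_{j'}\rangle,\qquad v=\frac1{(2\pi)^3\rho},\tag{3}$$
where $\rho$ is the number density. We call $v$ the coupling and put $M(j)=M(j,j)$.

For $\eta\ge0$ and polynomials $\varphi$ of degree at most $L$, define
$$\langle\varphi,N\varphi\rangle=\inf\big\{M(j)+\eta\|j\|^2:\ \operatorname{div}j=\varphi,\ \deg j\le L\big\}.\tag{4}$$
If $L<\infty$, $\eta=0$ and $\mathcal F$ is invertible, a Lagrange multiplier shows that this is the $N$ of Eq. (1). Equation (4) needs no inverse and also makes sense for $L=\infty$. It is an instance of the shorted operator of Krein and of Anderson and Trapp [11].

The theory proper has $\eta=0$. A positive $\eta$ adds $\eta$ times the unit matrix to $\mathcal F$. The equation to be solved is
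$$F=\mathcal TF:=\Phi_S(N[F]).\tag{5}$$
In accordance with Ref. [10], we define the NEP as its maximal solution. A measurable $G$ with $0\le G\le\mathcal TG$ is called a subsolution.

## III. Model

**General input.** Let $c(\mathbf q;\Omega,\Omega')$ be the kernel of $C(\mathbf q)$, and set
$$\|C\|_*^2=\sup_{\mathbf q,\Omega}\big(\|c(\mathbf q;\Omega,\cdot)\|^2+\|\nabla_\Omega c(\mathbf q;\Omega,\cdot)\|^2\big).$$
This norm dominates the operator norm. We assume that $C$ is Hermitian, continuous in $\mathbf q$ and covariant under rotations, with $\|C\|_*\le A$ and $0<S\le s$.

At cutoff $L$ the input is some $C_L=\Pi_LC_L\Pi_L$ with the same properties. We require
$$e_L:=\|C_L-C\|_*+1/L\to0 .$$
For a smooth kernel this holds whether one truncates $C$ or $S$. The letter $\kappa$ denotes positive constants that depend only on $A$, $s$, $W$ and an upper bound for $v$.

**Diatomic molecules.** Place two sites $a=\mathrm A,\mathrm B$ at $\mathbf r+d_a\Omega$, with bond length $d=d_{\rm A}-d_{\rm B}>0$. The site–site form, familiar from interaction site theory [12], is
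$$C(\mathbf k)=\sum_{ab}c_{ab}(k)\,|e_a(\mathbf k)\rangle\langle e_b(\mathbf k)|,\qquad e_a(\mathbf k)=e^{id_a\mathbf k\cdot\Omega}.\tag{6}$$
The $c_{ab}=c_{ba}$ are real and analytic near $[q_0,Q]$. This $C$ has components of arbitrarily large $l$. It acts on the coefficients of $e_{\rm A},e_{\rm B}$ by the matrix
$$G(k)=\begin{pmatrix}g_1&g_2\\g_3&g_4\end{pmatrix}=\begin{pmatrix}c_{\rm AA}&c_{\rm AB}\\c_{\rm AB}&c_{\rm BB}\end{pmatrix}\begin{pmatrix}1&j_0(kd)\\j_0(kd)&1\end{pmatrix}.$$
We will assume:

**(H)** $g_2g_3\not\equiv0$, and neither $g_2/g_3$ nor $r=g_1g_4/(g_2g_3)$ is constant.

This is a mild condition. Suppose the $c_{ab}$ are analytic on $[0,\infty)$, with $c_{\rm AB}(\pi/d)\ne0$ and $g_2(0)g_3(0)\neq0$. Then $g_2/g_3=1$ at $k=\pi/d$ and $r=1$ at $k=0$. So (H) says only that $c_{\rm AA}\not\equiv c_{\rm BB}$ and $\det(c_{ab})\not\equiv0$.

**Nearly spherical molecules.** For $C=C_0(k)\Pi_0$ the rotational vertex vanishes. Then $F=f\Pi_0$ for every $L$, and Eq. (5) becomes the MCT of a simple liquid:
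$$f=\mathcal T_0f:=S_0-\big(S_0^{-1}+m[f]\big)^{-1},\qquad m[f](q)=\frac v2\int d\mathbf k\,t^2f(k)f(p).\tag{7}$$
Here $t=x_kC_0(k)+x_pC_0(p)$ and $S_0=1/(1-C_0)$. We take $C_0$ analytic near $[q_0,Q]$, with $kC_0(k)$ not constant.

A weak anisotropy is described by
$$C=C_0\Pi_0+\varepsilon B .\tag{8}$$
Fix $l\ge1$. By covariance, the degree $l$ part of the function $B(\mathbf k)1$ has the form $w_B(k)P_l(\hat{\mathbf k}\cdot\Omega)$. An example is Eq. (6) for small $\varepsilon=d$, with $l=1$ and $w_B\to ik\sum_{ab}(d_a/d)c_{ab}$.

## IV. Results

### A. Removal of the cutoff

Let $\|F\|_2^2=\int_W\|F(\mathbf q)\|^2d\mathbf q$.

**Theorem 1.**

(a) *For every $L\le\infty$ and $\eta\ge0$, the sequence $\mathcal T^iS$ decreases, and converges in norm for each $\mathbf q$, to a solution $F_{L,\eta}$ of Eq. (5). This solution dominates every subsolution. There is $\gamma>0$, independent of $L$, such that either $F_{L,0}=0$ or $\|F_{L,0}\|_2\ge\gamma$.*

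(b) *Write $F_\infty=F_{\infty,0}$. Let $L_n\to\infty$ (the value $\infty$ is allowed), $\eta_n\to0$, $v_n\to v$ and $\|C_n-C\|_*\to0$. Then the maximal solutions satisfy $F_n(\mathbf q)\le F_\infty(\mathbf q)+o(1)$ for each $\mathbf q$.*

(c) *There is a constant $\kappa_0$ such that $\eta\ge\kappa_0e_L$ implies $F_{L,\eta}\ge F_\infty-\kappa e_L$. In particular, for $\eta_L=\sqrt{e_L}$,*
$$\|F_{L,\eta_L}(\mathbf q)-F_\infty(\mathbf q)\|\to0\quad\text{for each }\mathbf q\in W .$$

*Proof.* We begin with estimates that are uniform in $L$. Since $|x_k|,|x_p|\le Q/q$, the Cauchy–Schwarz inequality applied to the kernel of Eq. (2) gives
$$\|V_j\|\le2\sqrt{1+Q^2}\,\|C\|_*\|j\| .\tag{9}$$
The vertex is linear in $C$. Hence, for $\|F(\mathbf q)\|,\|F'(\mathbf q)\|\le2s$,
$$M(j)\le\kappa\|F\|_2^2\|j\|^2,\qquad |M_{C,F}(j)-M_{C',F'}(j)|\le\kappa\|j\|^2\Big(\|C-C'\|_*+\int_W\|F-F'\|\Big).\tag{10}$$

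The trial current $\sigma=\Pi_0\varphi$, $\chi=(-\Delta)^{-1}\Pi_\perp\varphi$ in Eq. (4) yields
$$0\le N\le(\kappa\|F\|_2^2+\eta)\Lambda,\qquad\Lambda=q_0^{-2}\Pi_0+(-\Delta)^{-1}\Pi_\perp .\tag{11}$$
So $N$ extends to a bounded operator. If $0\le N\le\kappa\Lambda$, then $\|N^{1/2}(1-\Pi_L)\|\le\kappa/L$, and therefore
$$\|N-\Pi_LN\Pi_L\|\le\kappa/L .\tag{12}$$
The set of these $N$ is consequently compact in norm.

The function $\Phi_S(N)$ increases with $N$ and lies between $0$ and $S$. By the resolvent identity it is Lipschitz in $C$ and $N$. Moreover
$$\Phi_S(N)=SN^{1/2}\big(1+N^{1/2}SN^{1/2}\big)^{-1}N^{1/2}S\le SNS .\tag{13}$$
By Eqs. (3) and (4), $N[F]$ increases with $F\ge0$ and with $v$. Thus $\mathcal T$ preserves order.

(a) The sequence $F^{(i)}=\mathcal T^iS$ decreases and has a strong limit $F$. For each $j$, the values $M_{F^{(i)}}(j)$ decrease to $M_F(j)$. The infima over $i$ and $j$ commute, so $N[F^{(i)}]$ decreases to $N[F]$. By compactness this convergence holds in norm. Hence $F^{(i)}\to F=\mathcal TF$ in norm.

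A subsolution lies below $S$, and by induction below every $F^{(i)}$. For $\eta=0$, Eqs. (11) and (13) give $\|F(\mathbf q)\|\le\kappa\|F\|_2^2$. Integration gives $\|F\|_2\le\kappa\|F\|_2^2$, which is the stated alternative.

(b) Let $F^{(i)}$ be the iterates of the limiting problem. We show by induction on $i$ that
$$F_n(\mathbf q)\le F^{(i)}(\mathbf q)+\delta_n(\mathbf q),\qquad 0\le\delta_n\le s,\qquad\delta_n(\mathbf q)\to0 .$$
For $i=0$ this follows from $F_n\le S_n\to S$. Assume it for $i$. Monotonicity, Eq. (10) and dominated convergence give
$$\limsup_n M_n(j)\le M_{F^{(i)}}(j)$$
for every polynomial current $j$. Each such current is allowed in Eq. (4) once $n$ is large. Taking the infimum over $j$, we see that every norm limit point of $N_n(\mathbf q)$ lies below $N[F^{(i)}](\mathbf q)$.

By compactness $N_n\le N[F^{(i)}]+o(1)$. Applying $\Phi$ proves the claim for $i+1$. Now let $i\to\infty$.

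(c) Let $N_\infty=N[F_\infty]$ and put $G=\Phi_{S_L}(\Pi_LN_\infty\Pi_L)$. By Eq. (12), $\|G-F_\infty\|\le\kappa e_L$ uniformly in $\mathbf q$. By Eq. (10) there is $\kappa_0$ such that, for $\eta\ge\kappa_0e_L$,
$$M_{C_L,G}(j)+\eta\|j\|^2\ge M_{C,F_\infty}(j).$$
Restricting the currents to degree at most $L$ can only raise the infimum (4). So the truncated kernel satisfies $N[G]\ge\Pi_LN_\infty\Pi_L$. This says that $G$ is a subsolution of the truncated problem, whence $F_{L,\eta}\ge G$. Together with (b) this proves convergence. ∎

Now let $C$ and $v$ depend continuously on $T$ in a compact interval, with uniform bounds and with $e_L\to0$ uniformly. Suppose that $F_\infty\neq0$ for some $T$. Define
$$T_c=\sup\{T:F_\infty\ne0\},\qquad \tilde T_c^{(L)}=\sup\{T:\|F_{L,\eta_L}\|_2\ge\gamma/2\},$$
and let $T_c^{(L)}=\sup\{T:F_{L,0}\neq0\}$ be the value from the plain truncation.

**Corollary.** *The transition at $T_c$ is discontinuous (type B). For large $L$ one has $\tilde T_c^{(L)}\ge T_c$, and*
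$$\lim_{L\to\infty}\tilde T_c^{(L)}=T_c,\qquad\limsup_{L\to\infty}T_c^{(L)}\le T_c .$$

*Proof.* Suppose $T_n\to T$ and $\|F_n\|_2\ge\gamma/2$ along a sequence as in (b). Then dominated convergence shows that $F_\infty\ne0$ at $T$. This gives $\|F_\infty\|_2\ge\gamma$ at $T_c$, and it bounds both upper limits by $T_c$. Part (c), applied at $T_c$, gives $\tilde T_c^{(L)}\ge T_c$. ∎

### B. The glass transition of a diatomic liquid

For $L=\infty$ the infimum (4) runs over infinitely many currents and might vanish. The next theorem excludes this for diatomic molecules.

**Theorem 2.** *Let $C$ have the form (6), satisfy (H), and be held fixed. There is $v_c\in(0,\infty)$ such that $F_\infty=0$ for $v<v_c$ and $F_\infty\ne0$ for $v\ge v_c$. At $v_c$ the NEP jump. For sufficiently large $v$ there is $\theta>0$ with*
$$F_\infty(\mathbf q)\ge\theta E(\mathbf q),\qquad E(\mathbf q)=\sum_a|e_a(\mathbf q)\rangle\langle e_a(\mathbf q)|,\qquad\mathbf q\in W .$$

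*Proof.* The main task is to construct, for each $\mathbf q$ and each site $a$, a $2\times2$ matrix function $\psi(\mathbf k)$ such that
$$\int d\mathbf k\sum_{bb'}\psi_{bb'}(\mathbf k)\,\Gamma_j\big(e_b(\mathbf k),e_{b'}(\mathbf p)\big)=\langle\operatorname{div}j,e_a(\mathbf q)\rangle\quad\text{for all }j .\tag{14}$$
We also need a bound $\int d\mathbf k\sum|\psi_{bb'}|^2\le K$, uniform in $\mathbf q$.

*Step 1: reduction to $2\times2$ matrices.* Take $\psi$ invariant under rotations about $\mathbf q$. A prime on $G$ or $g_i$ denotes the argument $p$. Put $X=G\psi$ and $X'=\psi G'^{\,T}$. By Eq. (2), the integrand of Eq. (14) is the sum over $b,b'$ of
$$\big\langle\sigma,(x_kX_{bb'}+x_pX'_{bb'})\,e_b(\mathbf k)e_{b'}(\mathbf p)\big\rangle+\big\langle\nabla\chi,\;X_{bb'}\,e_{b'}(\mathbf p)\nabla e_b(\mathbf k)+X'_{bb'}\,e_b(\mathbf k)\nabla e_{b'}(\mathbf p)\big\rangle .$$

For $b=b'$ we have $e_b(\mathbf k)e_b(\mathbf p)=e_b(\mathbf q)$. The azimuthal integration replaces $\mathbf k$ and $\mathbf p$ in the gradients by $x_k\mathbf q$ and $x_p\mathbf q$. These terms therefore contribute
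$$z_b\,\langle\operatorname{div}j,e_b(\mathbf q)\rangle,\qquad z_b=\int d\mathbf k\,(x_kX_{bb}+x_pX'_{bb}).$$
For $b\ne b'$, if $X_{bb'}=X'_{bb'}$, the product rule reduces the term to $X_{bb'}\langle\operatorname{div}j,e_b(\mathbf k)e_{b'}(\mathbf p)\rangle$.

*Step 2: cancellation of the mixed terms.* Define
$$D=g_1g_4g_2'g_3'-g_1'g_4'g_2g_3,\qquad
\Psi=\begin{pmatrix}-g_4g_2'(g_4'-g_1)&g_4g_2'g_3'-g_1'g_2g_3\\ g_3g_2'(g_4'-g_1)&-g_1'g_3(g_4'-g_1)\end{pmatrix}.$$
Multiplying out gives
$$(G\Psi)_{\rm AB}=(\Psi G'^{\,T})_{\rm AB}=D,\qquad (G\Psi)_{\rm BA}=(\Psi G'^{\,T})_{\rm BA}=0 .$$
Let $\beta(\mathbf k)$ be smooth and axially symmetric, with compact support in
$$O_{\mathbf q}=\{\mathbf k:\ q_0<k<Q,\ q_0<p<Q,\ D\ne0\}.$$
Set $\xi=(\Delta_{\mathbf k}+d^2)\beta$ and $\psi=\xi\Psi/D$. The only remaining mixed term involves
$$\int d\mathbf k\,\xi\,e_{\rm A}(\mathbf k)e_{\rm B}(\mathbf p)=e^{id_{\rm B}\mathbf q\cdot\Omega}\int d\mathbf k\,\beta\,(\Delta_{\mathbf k}+d^2)e^{id\,\mathbf k\cdot\Omega}=0 ,$$
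because $|\Omega|=1$. Thus the mixed terms cancel for all $l$ at once. We are left with
$$z_b=\int d\mathbf k\,\beta\,(\Delta_{\mathbf k}+d^2)\frac{R_b}{D},\qquad R_b=x_k(G\Psi)_{bb}+x_p(\Psi G'^{\,T})_{bb}.$$

*Step 3: every $(z_{\rm A},z_{\rm B})$ is attained.* Otherwise there is $y\ne0$ such that $R=y_{\rm A}R_{\rm A}+y_{\rm B}R_{\rm B}$ satisfies
$$(\Delta_{\mathbf k}+d^2)(R/D)=0\quad\text{on }O_{\mathbf q}.$$
Consider the plane $k=p$, where $k$ ranges over the interval $(\max(q_0,q/2),Q)$. Near this plane $D=g_2g_3g_2'g_3'\,[r(k)-r(p)]$. On it,
$$\nabla_{\mathbf k}[r(k)-r(p)]=\frac{dr}{dk}\,\frac{\mathbf q}{k}.$$
By (H) and analyticity, $D$ has a simple zero on the plane except at isolated values of $k$.

Near a simple zero, $\Delta_{\mathbf k}(R/D)=2R|\nabla_{\mathbf k} D|^2/D^3+O(D^{-2})$. Hence $R$ vanishes on the plane. Direct evaluation there gives
$$R=(g_1-g_4)\det G\;(y_{\rm A}g_2+y_{\rm B}g_3).$$
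None of the three analytic factors vanishes identically:

- $g_2-g_3=j_0(kd)(g_1-g_4)$, so $g_1\equiv g_4$ would make $g_2/g_3$ constant;
- $\det G\equiv0$ would give $r\equiv1$;
- $y_{\rm A}g_2+y_{\rm B}g_3\equiv0$ would make $g_2g_3$ vanish identically or $g_2/g_3$ constant.

This contradiction proves Eq. (14).

Two functions $\beta$ that give independent vectors $z$ at one value of $q$ remain admissible, and give independent vectors, at nearby values. Compactness of $[q_0,Q]$ and rotational covariance then give the uniform bound $K$.

*Step 4: the subsolution.* For $F=\theta E$, Eq. (3) reads
$$M(j)=\frac{v\theta^2}{2}\int d\mathbf k\sum_{bb'}|\Gamma_j(e_b(\mathbf k),e_{b'}(\mathbf p))|^2 .$$
Equation (14) and the Cauchy–Schwarz inequality give $M(j)\ge(v\theta^2/2K)\,|\langle\operatorname{div}j,e_a\rangle|^2$ for both sites. Therefore
$$N[\theta E]\ge\frac{v\theta^2}{4K}\,E .$$

The nonzero eigenvalues of $E$ are $1\pm j_0(qd)$, which are bounded away from zero on $W$. The operator $S\ge(1+A)^{-1}$ leaves the range of $E$ invariant. By Eq. (13) we can thus choose $\theta>0$, independent of $v$, with
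$$\Phi_S(E)\ge SES/(1+2s)\ge\theta E .$$
For $v\ge4K/\theta^2$ it follows that $\mathcal T(\theta E)\ge\theta E$, so $F_\infty\ge\theta E$.

The set of $v$ with $F_\infty\neq0$ is a half line by monotonicity. It is closed by Theorem 1(a,b), and it excludes small $v$ because $\|F_\infty(\mathbf q)\|\le\kappa v$ by Eqs. (3), (9) and (13). The jump is Theorem 1(a). ∎

In the mean field closure, where $C$ depends only on $\rho/T$, increasing $v$ at fixed $C$ means lowering $T$ and $\rho$ in proportion.

### C. The spherical limit

We first need a property of the simple liquid (7). Let $v_0$ be the smallest coupling at which it has a nonzero solution. We call the nonzero solutions at $v_0$ *critical*.

**Lemma.** *The coupling $v_0$ exists and is positive. At $v=v_0$, every nonzero radial subsolution of Eq. (7) equals a critical solution almost everywhere. Critical solutions are continuous and strictly positive.*

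*Proof.* We use bipolar coordinates:
$$\int d\mathbf k=\frac{2\pi}q\int_{q_0}^Qk\,dk\int_{p_-}^{p_+}p\,dp,\qquad p_-=\max(q_0,|q-k|)<p_+=\min(Q,q+k).\tag{15}$$
They show that $m[f]$ is continuous for bounded $f$. For each $q$, the vertex $t$ is analytic in $(k,p)$ and equals $C_0(k)$ on $k=p$. Hence $t\ne0$ almost everywhere. A small positive constant is therefore a subsolution for large $v$, and $v_0$ exists by the last paragraph of the preceding proof.

Let $f\neq0$ be a subsolution at $v_0$, and put $f_i=\mathcal T_0^if$. This sequence increases. If $k_*$ is a density point of $\{f_i>0\}$, then $f_{i+1}(q)>0$ for all $q<2k_*$ in the window. So $f_i>0$ everywhere after finitely many steps.

Next,
$$m[f_{i+1}]-m[f_i]\ge\frac{v_0}2\int d\mathbf k\,t^2\,(f_{i+1}-f_i)(k)\,f_{i+1}(p).$$
Suppose $f_{i+1}>f_i$ on a set of positive measure. Then the right side is positive at each density point of that set. It is positive at every $q$ if $f_{i+1}>0$ everywhere.

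Thus, if $f_1\neq f$, we obtain $\mathcal T_0f_i>f_i$ everywhere for some $i\geq1$. By continuity $f_i$ is then a subsolution at some $v<v_0$, which is impossible. ∎

Let $f$ be critical and $w$ continuous. With $P(\mathbf k)=P_l(\hat{\mathbf q}\cdot\hat{\mathbf k})$, define
$$\mu(q)=v_0\int d\mathbf k\;t\,f(k)f(p)\,w(k)P(\mathbf k),\qquad \alpha=fw+(S_0-f)\mu,\tag{16}$$
$$(\mathcal K_fw)(q)=\int d\mathbf k\;t\,x_p\,f(p)P(\mathbf k)\,\big[C_0(p)\alpha(k)-f(k)w(k)\big].\tag{17}$$
The operator $\mathcal K_f$ is linear and involves only the simple liquid.

**Theorem 3.** *Fix $l\ge1$ and $A'>0$.*

(a) *Suppose $\mathcal K_fw\not\equiv0$ for every critical $f$. Then there is $\delta>0$ such that $F_{L,0}=0$ for all $l\le L\le\infty$ and all inputs $C=\tilde C_0\Pi_0+\varepsilon B$ at cutoff $L$ with*
$$0<|\varepsilon|<\delta,\quad v<v_0+\delta,\quad\|B\|_*\le A',\quad\|\tilde C_0-C_0\|_\infty<\delta,\quad\|w_B-w\|_\infty<\delta .$$

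(b) *For each critical $f$, the kernel of $\mathcal K_f$ is a proper closed subspace of the continuous functions. There is always a $w$ satisfying the hypothesis of (a). If there are finitely many critical solutions, such $w$ form an open dense set.*

(c) *Fix $v>v_0$. In WDA and SDA, the input (8) with $\|B\|_*\le A'$ gives a glass for all sufficiently small $|\varepsilon|$.*

So for $v_0<v<v_0+\delta$ the spheres form a glass, while molecules with an arbitrarily small anisotropy of this type form a liquid. Because (a) allows $C_0$ and $v$ to vary, it covers a fixed temperature interval around the transition of the spheres.

*Proof of (a).* Assume the contrary. Using monotonicity in $v$, we obtain a sequence with
$$0\neq\varepsilon_n\to0,\quad v_n\to v_0,\quad\tilde C_{0,n}\to C_0,\quad w_{B_n}\to w,\quad L_n\ge l,\quad F_n\ne0 .$$
We omit the index $n$ on $\varepsilon$, $S$, $M$ and $N$.

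*Step 1: orders of magnitude.* For $\varphi\perp1$, use the purely rotational trial current in Eq. (4). Its vertex contains only $\nabla C=\varepsilon\nabla B$, so $\Pi_\perp N\Pi_\perp=O(\varepsilon^2)$.

Since $S$ is block diagonal up to $O(\varepsilon)$, Eq. (13) gives $\Pi_\perp F_n\Pi_\perp=O(\varepsilon^2)$. By positivity, the off-diagonal blocks of $N$ and $F_n$ are $O(\varepsilon)$. Thus
$$F_n=U\tilde F_nU,\qquad U=\Pi_0+\varepsilon\Pi_\perp,$$
with $\tilde F_n$ uniformly bounded.

Put $Y=(2l+1)P_l(\hat{\mathbf q}\cdot\Omega)$ and define the bounded radial functions
$$f_n=\langle1,F_n1\rangle,\quad m_n=\langle1,N1\rangle,\quad\alpha_n=\langle Y,F_n1\rangle/\varepsilon,\quad\mu_n=\langle Y,N1\rangle/\varepsilon .$$
For a block matrix $b\Pi_0+\Pi_\perp+\varepsilon H$ with $b$ bounded away from zero, the off-diagonal block of the inverse is $-\varepsilon\,\Pi_\perp H\Pi_0/b+O(\varepsilon^2)$. Applying this to $S^{-1}$ and to $S^{-1}+N$ in Eq. (1) gives
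$$f_n=S_0-(S_0^{-1}+m_n)^{-1}+o(1),\qquad\alpha_n=f_nw+(S_0-f_n)\mu_n+o(1).\tag{18}$$

*Step 2: three currents.* Let
$$j_0=(1,0),\qquad j_T=(Y/\varepsilon,0),\qquad j_R=\big(0,\,Y/[\varepsilon\,l(l+1)]\big).$$
Their divergences are $1$, $Y/\varepsilon$ and $Y/\varepsilon$. Write $u_0=\langle1,u\rangle$ and $h_0=\langle1,h\rangle$. Up to errors that tend to zero in $\mathcal H\otimes\mathcal H$, Eq. (2) gives
$$\begin{aligned}
\Gamma_{j_0}(Uu,Uh)&=t\,u_0h_0,\\
\Gamma_{j_R}(Uu,Uh)&=u_0h_0\,[w(k)P(\mathbf k)+w(p)P(\mathbf p)],\\
\Gamma_{j_T}(Uu,Uh)&=x_k\big[C_0(k)u_0\langle Y,h\rangle+u_0h_0\,w(k)P(\mathbf k)\big]+(\mathbf k,u\leftrightarrow\mathbf p,h).
\end{aligned}$$
In particular, $M(j_T)$ and $M(j_R)$ stay bounded although these currents are of size $1/\varepsilon$. Inserting in Eq. (3), and using the symmetry $\mathbf k\leftrightarrow\mathbf p$, we find up to $o(1)$
$$\begin{aligned}
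M(j_0)&=m[f_n],\\
M(j_R,j_0)&=v_0\!\int d\mathbf k\;t\,f_n(k)f_n(p)\,w(k)P(\mathbf k),\\
M(j_T,j_0)&=v_0\!\int d\mathbf k\;t\,f_n(p)P(\mathbf k)\big[x_pC_0(p)\alpha_n(k)+x_kf_n(k)w(k)\big].
\end{aligned}\tag{19}$$

*Step 3: the limit is critical.* Pass to a subsequence with $f_n\to f$ weakly-$*$ in $L^\infty$. Since $\|F_n(\mathbf q)\|=f_n(q)+O(\varepsilon)$, Theorem 1(a) shows that $f\ne0$.

The products $f_n(k)f_n(p)$ converge weakly-$*$ as functions of two variables. By Eq. (15), $m[f_n]\to m[f]$ pointwise. Equation (4) gives $m_n\le M(j_0)$, so Eq. (18) implies
$$\limsup_n f_n\le\mathcal T_0f .$$
Hence $f$ is a subsolution, and by the Lemma it is critical.

We now have $(f_n-f)_+\to0$ pointwise and $\int(f_n-f)\to0$. So $f_n\to f$ in $L^1$, and almost everywhere along a further subsequence. By Eq. (18), $m_n\to m[f]$ almost everywhere.

*Step 4: the contradiction.* By Eq. (4), the form
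$$Z(j,j')=M(j,j')-\langle\operatorname{div}j,N\operatorname{div}j'\rangle$$
is positive semidefinite. Step 3 shows that $Z(j_0,j_0)\to0$ almost everywhere. For $j=j_T$ and $j=j_R$, the Cauchy–Schwarz inequality gives
$$|M(j,j_0)-\mu_n|^2\le M(j)\,Z(j_0,j_0)\to0 .$$

For $j_R$ this shows that $\mu_n$ tends to the function $\mu$ of Eq. (16). By Eq. (18), $\alpha_n\to\alpha$. For $j_T$ it then shows that the last two lines of Eq. (19) have the same limit. Their difference tends to $v_0\mathcal K_fw$, since $x_k-1=-x_p$. Thus the continuous function $\mathcal K_fw$ vanishes, contrary to the hypothesis.

*Proof of (b).* For continuous $g$, put
$$J_g(q,k)=\frac{2\pi k}q\int_{p_-}^{p_+}p\,dp\;t\,x_p\,P\,g(p).$$
Write $\mu(q)=\int dk\,\mu(q,k)w(k)$, where the kernel $\mu(q,k)$ is continuous. Since $C_0-1=-1/S_0$, the operator $\mathcal K_f$ has the continuous kernel
$$K_f(q,k)=-J_{f/S_0}(q,k)\,f(k)+\int dk'\,J_{fC_0}(q,k')\,(S_0-f)(k')\,\mu(k',k).$$
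The function $J_g$ is uniformly Lipschitz in $q$. It is differentiable in $q$ off the lines $q+k=Q$ and $|q-k|=q_0$. By dominated convergence, the second term of $K_f$ is differentiable at every interior $q$.

Choose $k\in(q_0,Q-q_0)$ with $kC_0(k)\ne QC_0(Q)$ and $|Q-2k|\ne q_0$. At $q=Q-k$, the $q$-derivative of the first term jumps by a nonzero multiple of its integrand at $p=Q$. At that point
$$t=\frac{QC_0(Q)-kC_0(k)}q,\qquad x_p=\frac Qq,\qquad P=(-1)^l,\qquad f(Q)f(k)>0 .$$
The jump is nonzero, so $K_f(\cdot,k)\not\equiv0$. This proves the first and third statements of (b).

The chosen $k$ does not depend on $f$. The critical solutions are equicontinuous by Eq. (15) and are bounded away from zero by Theorem 1(a), so they form a compact set. The kernel $K_f$ depends continuously on $f$. A sufficiently narrow bump $w$ centered at $k$ therefore satisfies $\mathcal K_fw\not\equiv0$ for all of them.

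*Proof of (c).* In both diagonalization approximations the iteration preserves order, and $l=0$ has only the translational channel. Its memory kernel is a sum of nonnegative terms. One of them is $m[F_{00}]$, formed with $\langle1,S1\rangle=S_0+O(\varepsilon)$.

For $v>v_0$, a critical $f$ satisfies $\mathcal T_0f>f$ on the whole window. This strict inequality persists for small $\varepsilon$. So $f\Pi_0$ is a nonzero subsolution of the diagonal theory. ∎

The mechanism is visible in Step 2. The current $j_T-j_R$ has no divergence, so it can be added freely in Eq. (4). Its amplitude $1/\varepsilon$ compensates for the weakness of the anisotropic forces, and it relaxes a finite part of the frozen force on the center of mass. This cannot happen if the memory matrix is diagonal in $l$. The limits $t\to\infty$ and $\varepsilon\to0$ are taken here in that order. A related sensitivity to the order of limits was found by Lang, Schilling and Franosch for a liquid in a narrow slit [13].

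A sphere described from a displaced reference point provides a check. Here $l=1$ and $w\propto kC_0(k)$. For $w=kC_0$, Eq. (16) gives $\mu=q\,m[f]$ and $\alpha=qf$. The integrand of Eq. (17) becomes
$$q\,t\,x_kx_p\,f(k)f(p)\,[C_0(p)-C_0(k)],$$
which is odd under $\mathbf k\leftrightarrow\mathbf p$. Hence $\mathcal K_fw=0$, and the theorem correctly does not apply to this spurious anisotropy.

## V. Summary and Conclusions

We have removed both the diagonalization approximation and the restriction on $l$ from the equations for the molecular NEP. The infinite system has a maximal solution, and its transition from the liquid is of type B. Adding a small multiple of the unit matrix to the truncated memory matrix gives a finite scheme that converges to this solution. Its critical temperatures approach $T_c$ from above. For heteronuclear site–site molecules satisfying (H), the transition takes place at a finite coupling.

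The off-diagonal terms need not raise $T_c$. They do so for the liquid studied in Refs. [4,5], but for generic nearly spherical molecules they suppress the glass by an amount that does not vanish with the anisotropy. The transition point of molecular MCT is thus a discontinuous function of the static structure. We regard this as a defect of the approximation. It means that the smallness of a static correlator does not justify neglecting it.

Several questions remain open:

- The wave number window was held fixed throughout, and the proof of Theorem 3(b) uses its upper edge.
- For the plain truncation $\eta=0$ we have proved only $\limsup T_c^{(L)}\le T_c$. For the regularized one we have no rate of convergence.
- Theorem 2 assumes the site–site form (6). It does not cover homonuclear molecules or give a value of $T_c$ for the simulated structure factors of Ref. [4].
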